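# Binding threshold, dispersion and rebinding of magnetic monopoles and kinks in a doped dipolar superlattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains at strong interaction have shown that a monopole doped into a dipolar superlattice gas binds a magnetic kink. We treat this effect analytically for arbitrary chain length and interaction strength. For the full Hubbard Hamiltonian we prove that the binding energy is at least $d-4J$, where $d$ is the inter-cell repulsion and $J$ the intra-cell hopping. The bound holds for every inter-cell hopping and every intra-cell repulsion. In the single-monopole model the binding energy converges to exactly $\max(d-4J,0)$. For that model we also obtain the renormalized hopping of the monopole in closed form, and we prove that the antibinding caused by antikinks is transient.

## I. INTRODUCTION

Kinks and monopoles are topological excitations of quantum magnets, and ultracold atoms offer a setting in which the two can interact. Dipolar fermions in a double-well superlattice, the dipolar superlattice gas (DSG), realize a transverse Ising chain with an intrinsic kink [1]. Gao et al. [2] identified doubly occupied and empty cells as north and south monopoles (NM and SM). For a 14-cell chain at $d=40J$ they found that an NM binds the kink and renormalizes its dispersion. They also found that an antikink can undo the binding. Later work obtained a monopole polaron in the paramagnetic phase, whose hopping was found numerically to grow with $d$ [3], and studied Bloch oscillations of doublon defects [4].

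These studies leave open where the binding sets in, and whether it survives fast monopole motion and monopole pair creation. They also do not give the hopping in closed form or decide whether a released monopole stays free. In this work we address these questions without assuming large $d/J$ or a short chain.

Several of our tools are borrowed. The bond variables are those that relate the staggered XXZ and Ashkin–Teller chains [5], and the uniform chain at strong coupling is the folded XXZ model [6]. We use Ginibre's doubling [7] in the spin-1/2 basis of Benassi, Lees and Ueltschi [8] to derive an energy inequality, in the spirit of hadron mass inequalities [9]. Cauchy determinants for overlaps go back to Anderson [10] and have been applied to boundary fields in the XXZ chain [11]. The dynamical bound uses the positive commutator method [12].

Section II introduces the model, Sec. III presents the results, and Sec. IV discusses their scope. The proofs are given in Appendices A–E.

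## II. SETUP AND PSEUDOSPIN MAPPING

As in Ref. [2], we take $N$ spin-polarized fermions in $M\ge2$ cells with nearest-neighbor repulsion:

$$
\begin{aligned}
H_{\rm FH}={}&-J\sum_{i=1}^{M}(f^\dagger_{2i}f_{2i-1}+{\rm H.c.})-J_1\sum_{l=1}^{M-1}(f^\dagger_{2l}f_{2l+1}+{\rm H.c.})\\
&+U\sum_{i=1}^{M}n_{2i-1}n_{2i}+d\sum_{l=0}^{M}n_{2l}n_{2l+1}.
\end{aligned}\tag{1}
$$

All four couplings are positive. Reference [2] has $J_1=J/10$ and $U=8d$. The cell states $|1,0\rangle$ and $|0,1\rangle$ are the pseudospins $\leftarrow$ and $\rightarrow$, and $|1,1\rangle$ is the NM, written $P$.

The outer occupations are frozen at $n_0=0$ and $n_{2M+1}=\beta\in\{0,1\}$. The value $\beta=0$ gives the antiparallel boundary fields of Ref. [2]. The value $\beta=1$ reverses the right field and removes the intrinsic kink.

We now pass to bond variables. On link $l=0,\dots,M$, set $m_l=1$ if $n_{2l}=n_{2l+1}$, and $m_l=0$ otherwise. An occupied link carries a kink or an antikink, and we call both *walls*. In cell $i$, set $w_i=1$ if $n_{2i-1}=n_{2i}$, which marks a monopole, and $w_i=0$ otherwise.

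The map $(n,\beta)\mapsto(m,w)$ is a bijection, and a hop across a bond flips the two adjacent bond variables. With Pauli matrices $\tau^z=1-2m$ and $\mu^z=1-2w$, we obtain $H_{\rm FH}=H+(U+d)N/2+d\beta/2+{\rm const}$, where

$$
H=\frac d2\sum_l m_l+\frac U2\sum_i w_i-J\sum_{i=1}^{M}\tau^x_{i-1}\tau^x_i(1-w_i)-J_1\sum_{l=1}^{M-1}\mu^x_l\mu^x_{l+1}(1-m_l).\tag{2}
$$

The parities $p=\sum w_i$ and $q=\sum m_l$ (mod 2) are conserved. We write $E_{pq}$ for the lowest energy of $H$ in each sector.

| $(p,q)$ | $\beta$ | Representative state | Content |
|---|---|---|---|
| (0,0) | 1 | $\leftarrow\leftarrow\leftarrow\leftarrow$ | vacuum |
| (0,1) | 0 | $\leftarrow\leftarrow\rightarrow\rightarrow$ | kink |
| (1,0) | 0 | $\leftarrow\leftarrow P\rightarrow\rightarrow$ | bound NM–kink |
| (1,1) | 1 | $\leftarrow\leftarrow P\leftarrow\leftarrow$ | bare NM |

In these variables the bound NM–kink is the elementary object. A bare NM is that object with an antikink on an adjacent link.

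Without monopoles, the links form the open Ising chain

$$H_L=\frac d2\sum_{r=1}^L m_r-J\sum_{r=1}^{L-1}\tau^x_r\tau^x_{r+1}$$

with $L=M+1$. We denote its ground state by $\Omega_L$ and its ground energy by $e_L$, and put

$$K=d/4,\qquad g=J/K,\qquad \omega_k=\sqrt{1+g^2-2g\cos k}.$$

The bulk excitation energy is $2K\omega_k$, and the pseudospins are ferromagnetic for $g<1$ [13].

The *single-monopole model* neglects monopole pair creation, as Ref. [2] does in its analysis of the doped chain. It is the limit $U\to\infty$ at fixed $M$. For $p=1$, after dropping the constant $U/2$, its Hamiltonian is

$$
H_{\rm sm}=\sum_{\alpha=1}^M|\alpha\rangle\langle\alpha|\,H^{(\alpha)}-J_1\sum_{\alpha=1}^{M-1}\big(|\alpha+1\rangle\langle\alpha|+{\rm H.c.}\big)(1-m_\alpha).\tag{3}
$$

Here $\alpha$ is the monopole position, and $H^{(\alpha)}$ is $H_{M+1}$ with the coupling between links $\alpha-1$ and $\alpha$ removed. The number of walls is not restricted.

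## III. INTERACTION EFFECTS BETWEEN NM AND KINK

### A. Binding

The binding energy is the cost of doping when no kink is available, minus the cost when one is:

$$E_b=(E_{11}-E_{00})-(E_{10}-E_{01}).\tag{4}$$

The terms linear in $N$ and $\beta$ cancel in this combination. Appendix A shows that $E_{00}$ and $E_{01}$ are attained at $N=M$, and $E_{10}$ at $N=M+1$. Restricting the sector $(1,1)$ to $N=M+1$ can only raise $E_{11}$, so the lower bounds below also hold at fixed particle number. In the single-monopole model the two definitions coincide.

**Theorem 1.**

(a) *For the full Hamiltonian, with any $M$ and any positive couplings,*

$$E_{11}-E_{10}\;\ge\;E_{01}-E_{00}\;\ge\;\frac d2-2J,\qquad\text{and hence}\qquad E_b\ge d-4J.\tag{5}$$

(b) *If $d>4J$, the ground state of the full Hamiltonian with $\beta=0$ and $N=M+1$ satisfies, in every cell $i$,*

$$\big\langle(2n_{2i-1}-1)(-1)^{w_1+\dots+w_{i-1}}\big\rangle\ge(1-g^2)^{1/8}.\tag{6}$$

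(c) *In the single-monopole model, for every $J_1$,*

$$\lim_{M\to\infty}E_b=\max(d-4J,\,0).\tag{7}$$

The first inequality in Eq. (5) says that a bare NM never lies below the threshold for decay into a bound NM–kink and a free wall.

Equation (6) describes the binding in real space. The magnetization reverses across the chain, but once its sign is flipped at each monopole it is ordered everywhere. The reversal is therefore tied to the monopole.

Equation (7) shows that the bound is sharp. In the single-monopole model the binding sets in exactly at the Ising transition, however fast the monopole moves. For the parameters of Ref. [2], the full Hamiltonian has $E_b\ge36J$, and the correlation (6) exceeds $0.998$ at every chain length.

### B. Dispersion

A static monopole cuts the Ising chain in two, and its dressed state is $|\alpha\rangle\otimes\Omega_\alpha\otimes\Omega_{M+1-\alpha}$. By Eq. (3), the hopping element from $\alpha$ to $\alpha+1$ is exactly

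$$-J_1F_{\alpha+1}F_{M+1-\alpha},\qquad F_L=\langle\Omega_L|\,0\otimes\Omega_{L-1}\rangle,$$

where $0$ denotes an empty link.

To assign a momentum, we close the bond variables into a ring of $M$ cells and take the sector $(1,0)$. In the frame of the monopole [14], Eq. (3) becomes

$$H(k)=H_M-J_1(e^{-ik}T+e^{ik}T^\dagger),\tag{8}$$

acting on states with an even number of walls. The shift is $T|m_1,\dots,m_M\rangle=\delta_{m_1,0}|m_2,\dots,m_M,0\rangle$. Let $z_M=\langle\Omega_M|T|\Omega_M\rangle$, and let $\mathbf K(\kappa)$ be the complete elliptic integral of the first kind with modulus $\kappa$.

**Theorem 2.**

(a) *For $g\ne1$, $F_L^2$ converges to $Z(g)$, where*

$$
\ln Z(g)=-\frac14\int_0^g\Big[1-(1-\kappa^2)\Big(\frac{2\mathbf K(\kappa)}{\pi}\Big)^2\Big]\frac{d\kappa}{\kappa}\qquad(g<1),\tag{9}
$$

$$Z(g)=\frac{1+g}{2g}\,Z(1/g)\qquad(g>1).\tag{10}$$

*As $d$ grows from $0$ to $\infty$, $Z$ increases strictly from $1/2$ to $1$. It passes continuously through*

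$$Z(1)=\sqrt2\,e^{-7\zeta(3)/(2\pi^2)}\approx0.923.$$

(b) *If $4J_1<d-4J$, the lowest level $e_M+E(k)$ of $H(k)$ is nondegenerate and has a gap of at least $d-4J-4J_1$. For every $M$ and $k$,*

$$0\le-2J_1z_M\cos k-E(k)\le\frac{4J_1^2(1-z_M^2)}{d-4J-4J_1},\tag{11}$$

*and $z_M\to Z(g)$ as $M\to\infty$.*

The bound NM–kink thus forms the band $-2J_1Z(g)\cos k$, to all orders in $J/d$ and with a controlled error in $J_1$. For the parameters of Ref. [2], $Z\approx0.99937$, and the error bound is below $1.5\times10^{-6}J$ in a long chain.

The inverse mass of a free kink is $2J/(1-g)$ and diverges at the transition. That of the bound state is $2J_1Z$ to first order in $J_1$ and stays finite.

For $g>1$, $J_1Z$ is the bulk hopping element of the dressed monopole, the open-chain counterpart of the polaron hopping in Ref. [3]. Part (a) proves its growth with $d$, the anti-trapping effect reported there.

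### C. Antibinding

An NM is in the bound configuration $\leftarrow P\rightarrow$ precisely when both adjacent links are empty. Define

$$\nu_{\rm L}=\sum_\alpha|\alpha\rangle\langle\alpha|\,m_{\alpha-1},\qquad \nu_{\rm R}=\sum_\alpha|\alpha\rangle\langle\alpha|\,m_\alpha .$$

The probability that the NM is unbound at time $t$ is then at most $\rho(t)=\langle\nu_{\rm L}+\nu_{\rm R}\rangle_t$.

We consider localized initial states. They are obtained from the undoped ground state by a fixed unitary, supported on finitely many bond variables near the center, which creates one monopole and any pattern of walls. We let $M\to\infty$ at fixed $t$.

**Theorem 3.** *Consider the single-monopole model with $J_1<J$.*

(a) *For $d>4J$ there is a constant $C$, independent of $t$, such that*

$$\frac1t\int_0^t\rho(t')\,dt'\le\frac{2J\,[1-Z(g)]}{J-J_1}+\frac Ct .\tag{12}$$

(b) *In the limit $d/J\to\infty$, where the number $\mathcal N$ of walls is conserved,*

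$$\int_0^\infty\rho(t)\,dt\le\frac{2\mathcal N}{J-J_1}.\tag{13}$$

The first term in Eq. (12) accounts for virtual walls and does not depend on the initial state. For the parameters of Ref. [2], the monopole is therefore bound for more than $99.8\%$ of the time in the long run.

The collision studied in Ref. [2] has $\mathcal N=2$. At strong coupling, it leaves the monopole unbound for a total expected time below $4.5/J$. An antikink does release the monopole, but the monopole re-emits it. In a short chain the boundaries return the antikink, so the release can recur.

The condition $J_1<J$ cannot be relaxed to $J_1\le J$. At strong coupling and total momentum $k$, a single wall hops relative to the monopole with amplitude $J+J_1e^{ik}$. This vanishes for $J_1=J$ and $k=\pi$, where the bare NM is stationary.

## IV. DISCUSSION AND OUTLOOK

Monopole–kink binding holds for all $d>4J$, and it withstands arbitrary monopole hopping and pair creation. It is therefore not tied to the large ratio $d/J=40$ used in Ref. [2]. The quantities in Eqs. (6) and (12) involve only site occupations and can be read from site-resolved images.

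Equations (5) and (6) concern the full Hamiltonian (1). The exact threshold, the dispersion and the dynamical bounds concern the single-monopole model. At finite $U$ we have not excluded that binding also extends somewhat below $d=4J$. As in Refs. [2,3], the dipolar interaction is truncated to nearest neighbors. Its longer-range part spoils the sign structure used in Appendix B and would require a different argument.

## APPENDIX A: GROUND STATES

**Particle numbers.** Fix $q$ and use the basis that diagonalizes all $\tau^z$ and $\mu^x$. The off-diagonal elements of $H$ are nonpositive. For $J,U>0$ they connect all basis states of this $q$.

By the Perron–Frobenius theorem, the ground state at this $q$ is unique and has positive amplitudes. It therefore overlaps every monopole-free configuration of parity $q$. Since $N$ and $p$ are conserved, it has $N=M$ and $p=0$. This argument also covers $J_1=0$, where the ground state contains no monopoles at all.

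Now fix $p=1$ and use the basis that diagonalizes $\tau^x$ and $\mu^z$. For $J_1,d>0$ the same argument gives a unique ground state, which overlaps $\leftarrow\cdots\leftarrow P\rightarrow\cdots\rightarrow$. It has $q=0$ and $N=M+1$.

For $\beta=1$, the symmetry $n_j\mapsto1-n_{2M+1-j}$ exchanges $N=M\pm1$. With exactly one monopole, $E_{11}$ is therefore attained at $N=M+1$.

**The Ising chain.** Introduce the Majorana operators

$$a_r=\Big(\prod_{r'<r}\tau^z_{r'}\Big)\tau^x_r,\qquad b_r=\Big(\prod_{r'<r}\tau^z_{r'}\Big)\tau^y_r .$$

Then $H_L=KL+i\sum B_{rr'}a_rb_{r'}$, where $B_{rr}=K$, $B_{r+1,r}=-J$, and all other entries vanish. The ground state is even. The fermion energies are $2s_j$, where $s_j$ are the singular values of $B$ [13].

For $g\le1$, all $s_j$ lie in the band $[|K-J|,K+J]$. For $g>1$ and large $L$ the same holds, except for one edge value $s_0=O(g^{-L})$. In both cases the odd sector lies $2\min_j s_j\ge\max(d/2-2J,0)$ above the even one.

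## APPENDIX B: THE COMPARISON INEQUALITY

**Lemma.** *Let $H$ and $H'$ have the form (2), with nonnegative couplings obeying $J\ge J'$, $U\ge U'$, $d\le d'$ and $J_1\le J_1'$. Then*

$$E_{01}+E'_{10}\le E_{00}+E'_{11},\qquad E_{01}+E'_{00}\le E_{00}+E'_{01}.\tag{B1}$$

*If the ground states of $H$ in sector $(0,0)$ and of $H'$ in sector $(1,0)$ are unique, every product $O$ of $\tau^z$ operators satisfies $\langle O\rangle'_{10}\ge\langle O\rangle_{00}$.*

*Proof.* Up to a constant, $-H=\sum_Oc_OO$, and the terms fall into two classes:

- Class I contains $\tau^x\tau^x$, $\tau^x\tau^x\mu^z$ and $\mu^z$, with coefficients $J/2$, $J/2$ and $U/4$. Its factors are $\tau^x$ and $\mu^z$.
- Class II contains $\mu^x\mu^x$, $\mu^x\mu^x\tau^z$ and $\tau^z$, with coefficients $J_1/2$, $J_1/2$ and $d/4$. Its factors are $\mu^x$ and $\tau^z$.

On two copies of the system put $O_\pm=O\otimes1\pm1\otimes O$ and $\mathcal H=H\otimes1+1\otimes H'$. Then

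$$-\mathcal H=\tfrac12\sum_O\big[(c_O+c'_O)O_++(c_O-c'_O)O_-\big]+{\rm const},\tag{B2}$$

$$(O\tilde O)_\pm=\tfrac12(O_+\tilde O_\pm+O_-\tilde O_\mp).\tag{B3}$$

For the two copies of each link, use the normalized basis [8]

$$|1\rangle\propto|00\rangle+|11\rangle,\quad|2\rangle\propto|01\rangle+|10\rangle,\quad|3\rangle\propto|00\rangle-|11\rangle,\quad|4\rangle\propto|10\rangle-|01\rangle .$$

With $S_{ab}=|a\rangle\langle b|+|b\rangle\langle a|$, one finds

$$\tau^x_+=2S_{12},\qquad\tau^x_-=2S_{34},\qquad\tau^z_+=2S_{13},\qquad\tau^z_-=-2S_{24}.$$

For the cells, use the same basis with the sign of $|4\rangle$ reversed. This gives

$$\mu^x_+=2S_{12},\qquad\mu^x_-=-2S_{34},\qquad\mu^z_+=2S_{13},\qquad\mu^z_-=2S_{24}.$$

By Eq. (B3), every $O_+$ is entrywise nonnegative. The matrix $O_-$ is nonnegative for products of class I factors and nonpositive for products of class II factors. By hypothesis, $c_O-c'_O$ has the same sign pattern. Hence $\mathcal H$ has nonpositive off-diagonal elements.

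The total parities $p+p'$ and $q+q'$ are diagonal in this basis. Each of their four sectors therefore contains a nonnegative ground-state vector.

Next, $\mu^z\otimes1$ and $1\otimes\tau^z$ both equal the permutation matrix $S_{13}+S_{24}$. Thus $(-1)^p$ and $(-1)^{q'}$ are permutation matrices that commute with $\mathcal H$. Averaging a nonnegative ground state over these permutations gives a nonzero, nonnegative ground state with $p=q'=0$.

In the sector $(p+p',q+q')=(1,1)$, the minimum is therefore $E_{01}+E'_{10}$. This sector also contains a state of energy $E_{00}+E'_{11}$, which proves the first inequality. The sector $(0,1)$ gives the second inequality in the same way.

In the sector $(1,0)$, the nonnegative ground state is $\psi_{00}\otimes\psi'_{10}$. For a product of $\tau^z$ operators, $O_-$ is nonpositive, so $\langle O\rangle_{00}-\langle O\rangle'_{10}\le0$. ∎

**Proof of Theorem 1(a,b).** Taking $H=H'$ in the first inequality of Eq. (B1) gives $E_{11}-E_{10}\ge E_{01}-E_{00}$.

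Now let $H'$ be the physical Hamiltonian, and let $H$ be the same Hamiltonian with $J_1=0$. By Appendix A, the $p=0$ ground states of $H$ are those of $H_{M+1}$. The second inequality then gives $E'_{01}-E'_{00}\ge d/2-2J$. Since $E_b=(E_{11}-E_{10})+(E_{01}-E_{00})$, part (a) follows.

The operator in Eq. (6) equals $\prod_{l<i}\tau^z_l$. By the lemma, its expectation is at least the magnetization of the pseudospin Ising chain with both boundary spins fixed to $\leftarrow$. Griffiths' inequality makes that magnetization nonincreasing as the chain is extended [7,8]. It is therefore at least the spontaneous magnetization $(1-g^2)^{1/8}$ [13]. ∎

## APPENDIX C: SHARPNESS OF THE BOUND

Equation (5) passes to the limit $U\to\infty$. Together with Appendix A it gives

$$\max(d-4J,0)\le E_b\le2(E_{11}-E_{10}).$$

Let $\gamma$ be a Hermitian unitary that flips $q$, and let $\psi$ be a ground state in sector $(1,0)$. The trial state $\gamma\psi$ gives

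$$E_{11}-E_{10}\le\langle\psi|\gamma[H_{\rm sm},\gamma]|\psi\rangle\le\|[H_{\rm sm},\gamma]\|.$$

For $g\le1$, take $\gamma=\sum_lf_la_l$ with $f_l=L^{-1/2}$ and $L=M+1$. Then $[H_L,\gamma]=-2i\sum_l(B^Tf)_lb_l$, whose norm is at most $2(K-J)+2K/\sqrt L$.

The removed coupling at $\alpha$ and the projector $1-m_\alpha$ each fail to commute only with $a_\alpha$. They add at most $2J/\sqrt L$ and $2J_1/\sqrt L$, respectively. Hence

$$E_b\le d-4J+\frac{4(K+J+J_1)}{\sqrt{M+1}}.$$

For $g>1$, use the normalized edge operators $\gamma_{\rm L}\propto\sum_l g^{-l}a_l$ and $\gamma_{\rm R}\propto\sum_l g^{l-M}b_l$. They anticommute with each other and commute with $H_{M+1}$ up to $O(g^{-M})$. Take

$$\gamma=\sum_\alpha|\alpha\rangle\langle\alpha|(\gamma_{\rm L}\cos\theta_\alpha+\gamma_{\rm R}\sin\theta_\alpha),$$

where $\theta_\alpha=\pi/2$ for $\alpha\le M/3$, $\theta_\alpha=0$ for $\alpha\ge2M/3$, and $\theta_\alpha$ is linear in between.

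Each edge operator is used only when the monopole is at least $M/3$ away from its edge. Apart from exponentially small terms, only the variation of $\theta_\alpha$ contributes to the commutator. Its norm is $O(1/M)$, so $E_b\to0$. This proves Theorem 1(c). ∎

## APPENDIX D: CALCULATION OF THE OVERLAP

### 1. Finite chains

For a Hamiltonian $i\sum B_{rr'}a_rb_{r'}$ with invertible $B$, let $G=B(B^TB)^{-1/2}$. The Onishi formula for two such ground states is [15]

$$|\langle\Omega|\Omega'\rangle|^2=\Big|\det\frac{G+G'}2\Big|.\tag{D1}$$

Let $B'$ be $B$ with its first diagonal entry changed from $K$ to $h>K$. Write the singular value decompositions as $Bv_i=s_iu_i$ and $B'v'_j=s'_ju'_j$. With $\Pi$ the projector on the first site,

$$B'^TB'=B^TB+(h^2-K^2)\Pi,\qquad B^TB'=B^TB+K(h-K)\Pi.$$

The two sets of singular values interlace strictly. Setting $c_{ij}=(h-K)v_i(1)v'_j(1)$, these relations give

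$$v_i\cdot v'_j=\frac{(h+K)c_{ij}}{s_j'^2-s_i^2},$$

$$u_i^T(G+G')v'_j=v_i\cdot v'_j+u_i\cdot u'_j=\frac{c_{ij}\,(hs_i+Ks'_j)}{s_is'_j(s'_j-s_i)}.\tag{D2}$$

A determinant is affine under a rank-one change. Since the matrices $[s_i/(s'_j-s_i)]$ and $[s'_j/(s'_j-s_i)]$ differ by the all-ones matrix,

$$\det\frac{hs_i+Ks'_j}{s'_j-s_i}=(h+K)^{L-1}\Big(h\prod_i s_i+K\prod_j s'_j\Big)\det\frac1{s'_j-s_i}.$$

Here $\prod s_i=K^L$ and $\prod s'_j=hK^{L-1}$.

Divide the determinant of Eq. (D2) by $\det[v_i\cdot v'_j]=\pm1$, which cancels the factors $c_{ij}$. Cauchy's determinant formula then yields

$$|\langle\Omega|\Omega'\rangle|^2=\frac{2\sqrt{hK}}{h+K}\,R(s,s'),\qquad R(s,s')=\frac{\prod_{i,j}(s_i+s'_j)}{\sqrt{\prod_{i,i'}(s_i+s_{i'})\prod_{j,j'}(s'_j+s'_{j'})}}.$$

As $h\to\infty$, $\Omega'$ tends to $0\otimes\Omega_{L-1}$. One $s'_j$ grows like $h$, and the others tend to the singular values for length $L-1$. Thus $F_L^2=\sqrt{2K}\,R(s^{(L)},s^{(L-1)})$, or equivalently

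$$\ln F_L^2=-\frac12\iint\ln\frac{s+s'}{2K}\,d\sigma_L(s)\,d\sigma_L(s'),\qquad\sigma_L=\sum_i\delta_{s_i^{(L)}}-\sum_j\delta_{s_j^{(L-1)}}.\tag{D3}$$

### 2. Infinite chains

Let $\mathcal P$ be a polynomial of degree below $L/4$. Lengthening the chain by one site adds one bulk diagonal element to ${\rm Tr}\,\mathcal P(B^TB)$. Therefore

$$\int\mathcal P(s^2)\,d\sigma_L=\int_0^\pi\mathcal P(K^2\omega_k^2)\,\frac{dk}\pi .$$

For $g<1$, the kernel in Eq. (D3) is analytic in $s^2$ and $s'^2$ near the band. Such polynomials approximate it with an error exponentially small in $L$, while $\sigma_L$ has total variation at most $2L$. Hence $F_L^2\to e^{-I(g)/2}$, where

$$I(g)=\int_0^\pi\!\!\int_0^\pi\frac{dk\,dk'}{\pi^2}\ln\frac{\omega_k+\omega_{k'}}2 .$$

The identity $g\,\partial_g\omega_k=(\omega_k^2+g^2-1)/(2\omega_k)$ implies

$$g\,\partial_g\ln(\omega_k+\omega_{k'})=\frac12\Big[1-\frac{1-g^2}{\omega_k\omega_{k'}}\Big].$$

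The average of $1/\omega_k$ is $2\mathbf K(g)/\pi$, and $I(0)=0$. This gives Eq. (9).

For $g>1$, the same argument applies to the band part of $\sigma_L$, with the test functions set to zero near $s=0$. The mixed band–edge terms in Eq. (D3) vanish exponentially.

The identity $\int\ln s\,d\sigma_L=\ln K$, together with the fact that $\ln\omega_k$ has average $\ln g$, gives $s_0^{(L)}/s_0^{(L-1)}\to1/g$. The two edge values thus contribute a factor $(1+g)/(2\sqrt g)$ to $F_L^2$. Since $I(g)=\ln g+I(1/g)$, Eq. (10) follows.

For monotonicity we use $1<2\mathbf K(\kappa)/\pi<(1-\kappa^2)^{-1/2}$. The bracket in Eq. (9) then lies between $0$ and $\kappa^2$, so $Z$ decreases with $g$ for $g<1$. For $g>1$, Eq. (10) gives

$$\frac{d\ln Z}{d\ln g}<-\frac1{1+g}+\frac1{4g^2}<0 .$$

The function $I$ is continuous at $g=1$. There, $(\omega_k+\omega_{k'})/2=2\sin\frac{k+k'}4\cos\frac{k-k'}4$, and the Fourier series of the two logarithms give

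$$I(1)=-\ln2-\sum_{n\ge1}\frac{\cos(n\pi/2)+(-1)^n}{n}\Big(\frac{\sin(n\pi/4)}{n\pi/4}\Big)^2=-\ln2+\frac{7\zeta(3)}{\pi^2}.$$

Only odd $n$ contribute to the sum. This proves Theorem 2(a).

### 3. The band

In the even sector, $H_M$ has a gap of at least $d-4J$, and $\|T\|\le1$. The second level of $H(k)-e_M$ is therefore at least $d-4J-2J_1$.

In the state $\Omega_M$, this operator has mean $-2J_1z_M\cos k\le2J_1$ and variance at most $4J_1^2(1-z_M^2)$. This proves the stated gap.

Temple's inequality [16] bounds the distance from the mean to the lowest level by the variance, divided by the distance from the mean to the second level. This gives Eq. (11).

It remains to find the limit of $z_M$. This number is the overlap of $0\otimes\Omega_M$ with $\Omega_M\otimes0$. It is nonnegative because $\Omega_M$ has nonnegative amplitudes. With $G=G_{M+1}$, put

$$X=\tfrac12G^T(1\oplus G_M-G),\qquad Y=\tfrac12G^T(G_M\oplus1-G).$$

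Equation (D1) gives

$$z_M^2=|\det(1+X+Y)|,\qquad|\det(1+X)|=|\det(1+Y)|=F_{M+1}^2 .$$

Approximate $(B^TB)^{-1/2}$ by a polynomial of degree $\lfloor M/20\rfloor$. Up to exponentially small errors, $X$ is then supported on the left half of the chain and $Y$ on the right half. Hence $\|XY\|$ is exponentially small.

Both $1+X+Y$ and $(1+X)(1+Y)$ have norm at most 1. Their determinants therefore differ by at most $(M+1)\|XY\|\to0$, and $z_M\to Z(g)$. ∎

## APPENDIX E: THE POSITIVE COMMUTATOR

Let $\tau^+$ create a wall, and define the current across cell $i$,

$$j_i=\mathrm i(\tau^+_i\tau^-_{i-1}-{\rm H.c.})=\tfrac12(\tau^x_{i-1}\tau^y_i-\tau^y_{i-1}\tau^x_i).$$

Its sum is a known conserved charge of the bulk Ising chain [17].

On an open segment of $L$ links, the sum is $\mathcal J=\frac12\sum_r\tau^y_r(\tau^x_{r-1}-\tau^x_{r+1})$, with $\tau^x_0=\tau^x_{L+1}=0$. It commutes with $\sum m_r$. Moreover,

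$$\Big[\sum_r\tau^x_r\tau^x_{r+1},\mathcal J\Big]=\mathrm i\sum_r\tau^z_r\big[(\tau^x_{r-1})^2-(\tau^x_{r+1})^2\big]=\mathrm i(\tau^z_L-\tau^z_1).$$

Thus $\mathrm i[H_L,\mathcal J]=2J(m_1-m_L)$.

Now consider the total current directed away from the monopole,

$$Q=\sum_\alpha|\alpha\rangle\langle\alpha|\Big(\sum_{i>\alpha}j_i-\sum_{i<\alpha}j_i\Big).$$

In its commutator with the monopole hop, all terms cancel except those with $i=\alpha$ and $i=\alpha+1$:

$$
\begin{aligned}
\big[|\alpha+1\rangle\langle\alpha|(1-m_\alpha),\,Q\big]&=|\alpha+1\rangle\langle\alpha|\big[(1-m_\alpha)j_{\alpha+1}+j_\alpha(1-m_\alpha)\big]\\
&=\mathrm i\,|\alpha+1\rangle\langle\alpha|\big(\tau^+_{\alpha+1}\tau^-_\alpha+\tau^+_\alpha\tau^-_{\alpha-1}\big).
\end{aligned}
$$

Summed over $\alpha$, the two terms define $\mathrm iW_{\rm R}$ and $\mathrm iW_{\rm L}$. Each $W$ moves the monopole together with one adjacent wall. Consequently $\|W_{\rm R}\|\le1$ and $W_{\rm R}=\nu_{\rm R}W_{\rm R}\nu_{\rm R}$, which implies $W_{\rm R}+W_{\rm R}^\dagger\ge-2\nu_{\rm R}$. The same holds on the left. Altogether,

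$$
\begin{aligned}
\mathrm i[H_{\rm sm},Q]&=2J(\nu_{\rm L}+\nu_{\rm R}-m_0-m_M)+J_1(W_{\rm L}+W_{\rm R}+{\rm H.c.})\\
&\ge2(J-J_1)(\nu_{\rm L}+\nu_{\rm R})-2J(m_0+m_M).
\end{aligned}
$$

Integration over time gives

$$(J-J_1)\int_0^t\rho\,dt'\le\sup_{t'}|\langle Q\rangle_{t'}|+J\int_0^t\langle m_0+m_M\rangle\,dt'.\tag{E1}$$

**Proof of Theorem 3(b).** The operator $Q$ conserves the number of walls. The commutator identity therefore also holds for the number-conserving part of $H_{\rm sm}$, which generates the strong-coupling dynamics.

Each $\mathcal J$ is a one-body fermion operator with single-particle norm at most 2, so $|\langle Q\rangle|\le2\mathcal N$. The end links remain empty as $M\to\infty$ at fixed $t$. Equation (E1) then gives Eq. (13).

**Proof of Theorem 3(a).** We bound $Q$ by the energy. Close a segment into a periodic fermion ring. This changes $H_L$ by an operator of norm at most $J$, and $\mathcal J$ by one of norm at most 1.

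On the ring, a quasiparticle carries energy $2K\omega_k$ and current $2\sin k$. Since $\omega_k=|e^{ik}-g|\ge|\sin k|$, adding $\pm K\mathcal J$ does not lower the ground energy of the ring. Returning to the open segment,

$$H_L\pm K\mathcal J\ge e_L-2J-K .$$

The variational principle gives $e_\alpha+e_{M+1-\alpha}\ge e_{M+1}$, and the monopole hopping has norm at most $2J_1$. Adding the two segments, we find

$$K|\langle Q\rangle_t|\le\big(\langle H_{\rm sm}\rangle-e_{M+1}\big)+4J+2J_1+2K .$$

The right-hand side is conserved. It is bounded uniformly in $M$, because the initial state is a local perturbation of $\Omega_{M+1}$.

By the Lieb–Robinson bound [18], $\langle m_0\rangle_t$ and $\langle m_M\rangle_t$ approach their values in $\Omega_{M+1}$ as $M\to\infty$. The probability that an end link of $\Omega_{M+1}$ is empty is at least $F_{M+1}^2$. Both limits are therefore at most $1-Z(g)$. Substitution into Eq. (E1) proves Eq. (12). ∎

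## References

[1] X. Yin, L. Cao and P. Schmelcher, *Magnetic quantum phases of ultracold dipolar gases in an optical superlattice*, arXiv:1411.4154.

[2] X. Gao, S.-J. Li, S.-L. Chen, X.-T. Fang, Q.-R. Zhu, X. Deng, L. Cao, P. Schmelcher and Z.-K. Hu, *Interaction effects of pseudospin based magnetic monopoles and kinks in a doped dipolar superlattice gas*, arXiv preprint (December 2021).

[3] X. Gao et al., *Magnetic monopole induced polarons in atomic superlattices*, arXiv:2211.11481.

[4] X. Gao et al., *Generalized Bloch oscillations of doublon defect in one-dimensional antiferromagnetic atomic spin chain under linear and quadratic magnetic gradients*, arXiv:2611.29926.

[5] M. Kohmoto, M. den Nijs and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

[6] L. Zadnik and M. Fagotti, arXiv:2009.04995.

[7] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[8] C. Benassi, B. Lees and D. Ueltschi, *Correlation inequalities for the quantum XY model*, arXiv:1510.03215.

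[9] S. Nussinov and M. A. Lampert, Phys. Rep. **362**, 193 (2002).

[10] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[11] C. Abetian, N. Kitanine and V. Terras, *Boundary overlap in the open XXZ spin chain*, arXiv:2409.15194.

[12] T. Kato, Studia Math. **31**, 535 (1968).

[13] P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[14] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[15] G. B. Mbeng, A. Russomanno and G. E. Santoro, *The quantum Ising chain for beginners*, arXiv:2009.09208.

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.5.

[17] M. P. Grabowski and P. Mathieu, Ann. Phys. **243**, 299 (1995).

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
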